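\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{A minimal sofic shift that has no isolated cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a minimal sofic shift, on a finitely presented group, which is not a factor of any isolated subshift. In particular it has no minimal SFT cover. This answers Doucha's question of whether every projectively isolated subshift is strongly projectively isolated. We also give an example on a group whose only isolated subshifts are single points, and answer a related question of Doucha, Melleray and Tsankov on $\Z^2$. The main construction runs a simulation theorem on copies of a group of Miller.
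\end{abstract}

\section{Introduction}

Fix a countable group $G$ and a finite alphabet $A$. A \emph{subshift} is a nonempty closed subset of $A^G$ that is invariant under translations. It is an \emph{SFT} (subshift of finite type) if finitely many forbidden patterns define it, \emph{sofic} if it is a factor of an SFT, and \emph{minimal} if it contains no smaller subshift. The subshifts of $A^G$ form a compact space under the Hausdorff metric, whose isolated points are the \emph{isolated} subshifts. A subshift $Y$ is \emph{projectively isolated} if some factor map from an SFT $X$ to $Y$ remains surjective on all subshifts of $X$ close enough to $X$. It is \emph{strongly projectively isolated} if it is a factor of an isolated subshift. Minimal SFTs are isolated, and minimal sofic shifts are projectively isolated.

The first question below is due to Doucha \cite[Question~7.3]{Do24}. The second is due to Doucha, Melleray and Tsankov \cite{DoMeTs25}, and concerns the variant of projective isolation in which only minimal subshifts are tested.

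\begin{question}
\label{q:Strong}
Is there a group with a projectively isolated subshift that is not strongly projectively isolated?
\end{question}

\begin{question}
\label{q:Min}
If a minimal subshift is projectively isolated among minimal subshifts, must it be sofic?
\end{question}

Our main result answers Question~\ref{q:Strong}:

\begin{theorem}
\label{thm:Main}
There is a finitely presented group which admits an infinite minimal sofic shift, but on which every isolated subshift is finite. The sofic shift can be chosen so that it is not even a limit of strongly projectively isolated subshifts.
\end{theorem}

The group is $(F_2 * M) \times M \times M$, where $F_2$ is free of rank two and $M$ is a version of a group of Miller \cite{Mi81}. Other groups can take the place of $F_2$, and Theorem~\ref{thm:General} lists all minimal sofic shifts on the resulting groups.

A finitely generated group always has isolated subshifts with more than one point, such as a pair of constant configurations. Without finite generation, even these can be avoided:

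\begin{theorem}
\label{thm:NonFG}
There is a countable group which admits an infinite minimal sofic shift, but on which every isolated subshift is a single point.
\end{theorem}

Question~\ref{q:Min} is easier, and has a negative answer already in the plane:

\begin{theorem}
\label{thm:Zd}
For every $d \geq 2$, some minimal $\Z^d$-subshift is projectively isolated among minimal subshifts but is not sofic.
\end{theorem}

Not every group can be used for Question~\ref{q:Strong}. If isolated subshifts are dense, as they are on $\Z$ \cite{PaSc23}, then the SFT in the definition of projective isolation can be replaced by a nearby isolated one, and the two notions agree.

The proof of Theorem~\ref{thm:Main} plays two known facts against each other. Barbieri's simulation theorem \cite{Ba19} makes any effective subshift sofic once two infinite direct factors are added to the group, and it asks nothing about the word problem of these factors. On the other hand, isolation makes the language of a subshift decidable.

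We proceed as follows. We first choose $M$ so that it acts trivially on every subshift with decidable language. A sofic shift can then use the direct factors $M \times M$ to compute in its cover, but an isolated SFT cannot use them at all. The free factor $M$ also acts trivially, and a cut-and-paste argument shows that for an SFT this forces finiteness. For Theorem~\ref{thm:NonFG} we add Salo's method \cite{Sa25} of making a free extension minimal.

Our groups have unsolvable word problem, and the proof depends on this. We leave the following open:

\begin{question}
Is every minimal sofic $\Z^d$-shift a factor of a minimal SFT? Does this hold on every finitely generated group with solvable word problem?
\end{question}

\subsection{Motivation 1}

Projective isolation was introduced to decide which groups have a generic action on Cantor space. The group $\Z$ has one \cite{KeRo07}, as do finitely generated free groups \cite{Kw12}, while $\Z^d$ does not for $d \geq 2$ \cite{Ho12}. The general criterion is the following \cite{Do24}.

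\begin{theorem}
A countable group has a Cantor action with comeager conjugacy class exactly when its projectively isolated subshifts are dense among its subshifts, over every alphabet.
\end{theorem}

Taking a factor of an isolated subshift is the obvious way to produce a projectively isolated one, and it accounts for all the examples known in \cite{Do24}. Question~\ref{q:Strong} asks whether there is another way. Similarly, generic minimal actions are governed by the subshifts that are projectively isolated among minimal ones \cite{DoMeTs25}. Minimal sofic shifts are the obvious examples, and Question~\ref{q:Min} asks whether there are others.

\subsection{Motivation 2}

A recurring problem in symbolic dynamics is whether a property of a sofic shift can be lifted to one of its SFT covers. T\"orm\"a showed that countability cannot always be lifted on $\Z^2$ \cite{To20}. For minimality there is a positive result of Durand and Romashchenko: every minimal effective $\Z$-subshift is simulated by a minimal $\Z^2$-SFT \cite{DuRo21}. By Theorem~\ref{thm:Main}, Barbieri's theorem has no such refinement.

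Hochman asked whether every minimal effective $\Z^d$-system can at least be approximated by minimal SFTs \cite{Ho12}. We do not settle this, but Theorem~\ref{thm:Main} shows that the corresponding statement for finitely presented groups fails, even for sofic shifts.

Finally, \cite[Question~7.18]{DoMeTs25} asks for nontrivial minimal SFTs, and for nontrivial minimal sofic shifts, on groups that are not finitely generated. Salo constructed the latter \cite{Sa25}. Theorem~\ref{thm:NonFG} shows that a group can have the latter without having the former.

\section{Definitions}

The group $G$ acts on $A^G$ by $(gx)_h = x_{g^{-1}h}$. A \emph{factor map} is a continuous equivariant surjection, and its domain is a \emph{cover} of its image. Factor maps between subshifts are given by local rules.

For a subshift $X$ and a finite set $F \subset G$, write $L_F(X) = \{x|F : x \in X\}$. As $F$ varies, the sets $\{X' : L_F(X') = L_F(X)\}$ form a neighborhood basis of $X$. A subshift $X$ is an SFT with \emph{window} $F$ if it contains every $x$ such that $(x_{gf})_{f \in F} \in L_F(X)$ for all $g \in G$.

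\begin{definition}
A subshift $X \subset A^G$ is \emph{isolated by} the finite set $F$ if no other subshift $X' \subset A^G$ has $L_F(X') = L_F(X)$. A subshift $Y$ is \emph{projectively isolated} if there are an SFT $X$, a factor map $\pi : X \to Y$ and a finite set $F$, such that $\pi(X') = Y$ for every subshift $X' \subset X$ with $L_F(X') = L_F(X)$.
\end{definition}

If $X$ is isolated by $F$, it equals the SFT whose allowed patterns are $L_F(X)$. Thus isolated subshifts are SFTs, and they are projectively isolated through the identity map.

A minimal subshift $Y$ is \emph{projectively isolated among minimal subshifts} if a single local rule maps every member of some nonempty, relatively open set of minimal subshifts onto $Y$. The minimal subshifts contained in a given SFT form a nonempty, relatively open set.

If $\rho : G \to H$ is a surjective homomorphism, the \emph{pullback} of an $H$-subshift $Y$ is the $G$-subshift $\{y \circ \rho : y \in Y\}$. It is minimal if and only if $Y$ is. The pullbacks are exactly the $G$-subshifts on which $\ker \rho$ acts trivially.

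If $H \leq G$, the \emph{free extension} of an $H$-subshift $Y$ is
\[ Y^{\uparrow} = \{y \in A^G : (g^{-1}y)|H \in Y \text{ for all } g \in G\}. \]
If $R$ is a set of left coset representatives for $H$, then $y \mapsto ((r^{-1}y)|H)_{r \in R}$ is a homeomorphism $Y^\uparrow \to Y^R$. In particular $L_F(Y^\uparrow) = L_F(Y)$ for finite $F \subset H$. The free extension of a sofic shift is sofic, by the same forbidden patterns and the same local rule.

\section{Effective subshifts, decidable languages and simulation}

In this section $G$ is finitely generated and recursively presented. A \emph{coding} is a finite list of pairs $(u_i, a_i)$, where $u_i$ is a word in the generators and their inverses, and $a_i \in A$. A point $x \in A^G$ \emph{satisfies} it if $x_{u_i} = a_i$ for all $i$. It \emph{occurs} in $X$ if some point of $X$ satisfies it, and the codings that occur form the \emph{language} of $X$.

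For a set $\F$ of codings, let $X_\F$ be the possibly empty set of points none of whose translates satisfies a member of $\F$. A subshift is \emph{effective} if it equals $X_\F$ for a recursively enumerable $\F$.

\begin{lemma}
\label{lem:Semi}
There is an algorithm which, given a finite set $\F$ of codings and a coding $p$, halts if and only if $p$ does not occur in $X_\F$.
\end{lemma}

\begin{proof}
Consider colorings $x$ of the set of all words by $A$. Enumerate the conditions $x_u = x_v$ for words $u, v$ that are equal in $G$. Also enumerate, for each word $w$ and each $(u_i,a_i)_i \in \F$, the condition that $x_{wu_i} \neq a_i$ for some $i$. The colorings meeting all conditions are the points of $X_\F$. Each condition involves finitely many coordinates. By compactness, $p$ does not occur if and only if finitely many of the conditions already contradict $p$, and we can search for such a contradiction.
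\end{proof}

The next lemma is not new. It is the symbolic form of Kuznetsov's argument for simple groups. For minimal SFTs see \cite{Ho09,JeVa19}, and for the use of computability against projective isolation see \cite{Ho12,Do24,Ca26}. We prove the form we need.

\begin{lemma}
\label{lem:Decidable}
Every projectively isolated $G$-subshift has decidable language.
\end{lemma}

\begin{proof}
Let $\pi : X \to Y$ and $F$ be as in the definition, with $X = X_\F$ and $\F$ finite. Given a coding $q$, use the local rule of $\pi$ to compute a finite set $P$ of codings such that, for $x \in X$, the point $\pi(x)$ satisfies $q$ if and only if $x$ satisfies a member of $P$. Then $q$ does not occur in $Y$ if and only if no member of $P$ occurs in $X$. This is semidecidable by Lemma~\ref{lem:Semi}.

Now put $X' = X_{\F \cup P}$. If $q$ does not occur in $Y$, then $X' = X$. If $q$ occurs, then $\pi(X') \neq Y$, so $X'$ is empty or $L_F(X') \neq L_F(X)$. Hence $q$ occurs in $Y$ if and only if one of the finitely many patterns in $L_F(X)$ does not occur in $X'$. This too is semidecidable by Lemma~\ref{lem:Semi}.
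\end{proof}

We use two simulation theorems. The first is due to Barbieri \cite{Ba19}. Note that $H_1$ and $H_2$ need not have solvable word problem.

\begin{lemma}
\label{lem:Barbieri}
If $H_1, H_2$ are infinite finitely generated groups, then the pullback of any effective $G$-subshift to $G \times H_1 \times H_2$ is sofic.
\end{lemma}

The second is due to Durand, Romashchenko and Shen \cite{DuRoSh12}, and to Aubrun and Sablik \cite{AuSa13}.

\begin{lemma}
\label{lem:Plane}
For $d \geq 2$, the pullback of any effective $\Z$-subshift under a coordinate projection $\Z^d \to \Z$ is sofic.
\end{lemma}

\section{Miller's group}

Miller \cite{Mi81} used recursively inseparable sets to construct a nontrivial finitely presented group whose nontrivial quotients all have unsolvable word problem. We need the corresponding property for subgroups that need not be normal. His idea gives this as well, and we include the argument.

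A subgroup of a finitely generated group is \emph{decidable} if the set of words representing its elements is decidable. Conjugates of decidable subgroups are decidable.

\begin{lemma}
\label{lem:Miller}
There is an infinite finitely presented group $M$ with no proper decidable subgroup.
\end{lemma}

\begin{proof}
Let $I, J \subset \N$ be disjoint recursively enumerable sets such that no decidable set contains $I$ and misses $J$. In the free group on $s, t, c$, put $u_n = t^n s t^{-n}$. Put $u'_n = u_n$ for $n \in I$, and $u'_n = cu_n$ for $n \in J$. The $u_n$ freely generate a subgroup. So do the $u'_n$, since killing $c$ sends $u'_n$ to $u_n$. Therefore
\[ R = \langle s, t, c, r \mid r u_n r^{-1} = u'_n \text{ for } n \in I \cup J \rangle \]
is an HNN extension of the free group, and $c$ has infinite order in $R$. The word $w_n = r u_n r^{-1} u_n^{-1}$ represents $1$ when $n \in I$, and represents $c$ when $n \in J$.

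By Higman's embedding theorem \cite{Hi61}, the finitely generated, recursively presented group $R$ embeds in a finitely presented group. By the Adian--Rabin construction (see \cite[Section~3]{Mi92}), a finitely presented group with a given nontrivial element embeds in a finitely presented group which is the normal closure of that element. So $R$ embeds in a finitely presented group $M$ generated by the conjugates of $c$.

Let $S \leq M$ be decidable. If $c \notin S$, then $\{n : w_n \in S\}$ is a decidable set that contains $I$ and misses $J$, which is impossible. So $c \in S$. The same applies to each conjugate of $S$. Thus $S$ contains every conjugate of $c$, and $S = M$.
\end{proof}

We fix this group $M$ for the rest of the paper.

\begin{lemma}
\label{lem:Trivial}
Let $G$ be finitely generated and recursively presented, and let $Y$ be a projectively isolated $G$-subshift. Then every subgroup of $G$ isomorphic to $M$ acts trivially on $Y$.
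\end{lemma}

\begin{proof}
Identify the subgroup with $M$. For $h \in G$, let
\[ S_h = \{m \in M : y_{mh} = y_h \text{ for all } y \in Y\}. \]
This is a subgroup, namely the stabilizer in $M$ of the function $y \mapsto y_h$ on $Y$. We have $m \notin S_h$ if and only if one of the codings $((mh,a),(h,b))$ with $a \neq b$ occurs in $Y$. So $S_h$ is decidable by Lemma~\ref{lem:Decidable}, and $S_h = M$ by Lemma~\ref{lem:Miller}. As $h$ was arbitrary, $M$ fixes every point of $Y$.
\end{proof}

\section{SFTs on free products}

The next lemma uses the usual gluing argument for SFTs on groups with more than one end (compare \cite{Co17}).

\begin{lemma}
\label{lem:Glue}
Let $\Lambda$ and $C$ be countable groups, and let $X$ be an SFT on $(\Lambda * M) \times C$. If $M$ and $C$ act trivially on $X$, then $X$ is finite.
\end{lemma}

\begin{proof}
Write $\Gamma = \Lambda * M$. Since $C$ acts trivially, $X$ is the pullback of a $\Gamma$-subshift. That subshift is an SFT, with window the projection of a window of $X$. So we may assume that $C$ is trivial.

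Let $F$ be a window for $X$. Let $T \subset \Gamma$ be the set of elements whose normal form begins with a nontrivial element of $M$. If $s \in \Lambda$, then $g \in T \iff gs \in T$ for all $g$. If $s \in M$, the same holds except possibly for $g \in \{1, s^{-1}\}$. Writing any $f \in \Gamma$ as a product of such elements, we see that $g \in T \iff gf \in T$ for all but finitely many $g$. Hence only finitely many translates $gF$ meet both $T$ and its complement. Let $E$ be their union, which is a finite set.

Suppose that $x, x' \in X$ agree on $E$. Let $z$ equal $x$ on $T$, and $x'$ outside $T$. Each translate $gF$ is contained in $T$, in the complement of $T$, or in $E$. In each case $z$ agrees on $gF$ with one of $x, x'$. So $z \in X$.

Fix $m \in M \setminus \{1\}$. If $h \notin T$ then $mh \in T$, and since $M$ fixes both $z$ and $x$,
\[ x'_h = z_h = z_{mh} = x_{mh} = x_h. \]
Thus $x$ and $x'$ agree outside $T$. Every element of $T$ has the form $m'h$ with $m' \in M$ and $h \notin T$, and $M$ fixes $x$ and $x'$, so they agree on $T$ as well. Points of $X$ are therefore determined by their restrictions to $E$.
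\end{proof}

\section{Thompson's $V$ and a minimal free extension}
\label{sec:V}

This section is used only for Theorem~\ref{thm:NonFG}. Its construction is an instance of Salo's \cite{Sa25}. Our twisting group acts freely, which allows a short direct proof.

Let $\Omega = \{0,1\}^\N$. Thompson's group $V$ consists of the homeomorphisms given by $u_i\omega \mapsto u'_i\omega$ for $\omega \in \Omega$, where $[u_1], \ldots, [u_k]$ and $[u'_1], \ldots, [u'_k]$ are two partitions of $\Omega$ into cylinders. It is infinite, simple and finitely presented \cite{CaFlPa96}.

\begin{lemma}
\label{lem:V}
Given distinct points $\omega_1, \ldots, \omega_n \in \Omega$ and nonempty open sets $U_1, \ldots, U_n \subset \Omega$, some $v \in V$ satisfies $v\omega_i \in U_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose disjoint cylinders $[u_i] \ni \omega_i$ and disjoint cylinders $[u'_i] \subset U_i$, so that neither family covers $\Omega$. Partition the two complements into cylinders, and subdivide until the two partitions have the same size. This defines $v$.
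\end{proof}

Let $D \leq V$ be the group of maps that flip a fixed finite set of coordinates. It is isomorphic to $\bigoplus_\N \Z/2\Z$ and acts freely on $\Omega$. Let $D_n$ be the finite subgroup that flips only coordinates below $n$.

Put $K = V * V * M$, and let $\iota_1, \iota_2 : V \to K$ be the inclusions of the first two factors. Let $K$ act on $\Omega$ with $\iota_1(v)$ and $\iota_2(v)$ acting as $v$, and with $M$ acting trivially. Define $\psi : D \to \Aut(K)$ by letting $\psi_d$ fix $\iota_1(V)$ and $M$ pointwise, and setting $\psi_d(\iota_2(v)) = \iota_2(dvd)$. Finally put
\[ G_\infty = (K \rtimes_\psi D) \times M \times M, \qquad G_n = (K \rtimes_\psi D_n) \times M \times M. \]
The group $G_\infty$ is the increasing union of the finitely presented groups $G_n$. Each $G_n$ has infinite index in $G_\infty$, and contains $G_0 = K \times M \times M$ with finite index.

\begin{lemma}
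\label{lem:Twist}
The group $G_\infty$ admits an infinite minimal sofic shift.
\end{lemma}

\begin{proof}
The map $\omega \mapsto ((k^{-1}\omega)_0)_{k \in K}$ is continuous and $K$-equivariant, and it is injective by Lemma~\ref{lem:V}. So it identifies $\Omega$ with a $K$-subshift. A coding $(k_i,a_i)_i$ occurs in this subshift if and only if $\bigcap_i k_i[a_i] \neq \emptyset$, which can be decided by computing with prefix replacements. The subshift is therefore effective. By Lemma~\ref{lem:Barbieri} its pullback $Y$ to $G_0$ is sofic, and hence so is the free extension $Y^\uparrow$ to $G_\infty$.

Using $D$ as the set of coset representatives, identify $Y^\uparrow$ with $\Omega^D$. Since $d^{-1}k = \psi_d(k)d^{-1}$, an element $k \in K$ acts in coordinate $d$ as $\psi_d(k)$. Thus $\iota_1(v)$ acts as $v$ in every coordinate, while $\iota_2(v)$ acts as $dvd$ in coordinate $d$.

Let $Z \subset \Omega^D$ be nonempty, closed and invariant, and let $Z_F$ be its projection to a finite set $F \subset D$ of coordinates. It suffices to show that $Z_F = \Omega^F$. Fix $\omega \in \Omega$. By Lemma~\ref{lem:V}, the group $\iota_1(V)$ can move all coordinates of a point of $Z_F$ into any neighborhood of $\omega$. As $Z_F$ is closed, it contains the constant tuple $(\omega)_{d \in F}$.

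Now let $(U_d)_{d \in F}$ be nonempty open sets. The points $d\omega$ are distinct, so some $v \in V$ satisfies $vd\omega \in dU_d$ for all $d \in F$. Then $\iota_2(v)$ moves the constant tuple into $\prod_{d \in F} U_d$. So $Z_F$ is dense, and equals $\Omega^F$.
\end{proof}

\section{Projective isolation among minimal subshifts}

\begin{lemma}
\label{lem:Unique}
There is an effective $\Z$-subshift $W$ which contains exactly one minimal subshift $Y$, and the language of $Y$ is undecidable.
\end{lemma}

\begin{proof}
Let $E \subset \N$ be recursively enumerable and undecidable. Let $E_n$ be the set of its elements that are less than $n$ and are enumerated within $n$ steps. If $i = 10^n m$ with $m$ an integer not divisible by $10$, we say that $i$ has \emph{level} $n$ and \emph{digit} $m \bmod 10 \in \{1, \ldots, 9\}$. Define $y \in \{0,1,2\}^\Z$ as follows:
\begin{enumerate}
\item $y_i = 1$ if $i$ has digit $5$;
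\item $y_i = 2$ if $i = j + 10^e$, where $j$ has digit $5$ and level $n$, and $e \in E_n$;
\item $y_i = 0$ otherwise.
\end{enumerate}
In the second case $i$ has level $e$ and digit $1$. So the cases are exclusive, and $y$ is computable.

Let $N \geq 1$ and $t \equiv 2 \cdot 10^N \pmod{10^{N+1}}$. We claim that $y_{i+t} = y_i$ whenever $|i| \leq 10^{N-1}$. The number $t$ has digit $2$, so $y_t = 0 = y_0$. Adding $t$ preserves the level and digit of every nonzero $j$ with $|j| < 10^N$. This applies to $i$ if $i \neq 0$. If $i$ has level $e$, it also applies to $j = i - 10^e$, unless $j = 0$, in which case neither $j$ nor $j + t$ has digit $5$. The claim follows.

Let $p_N = y|[-10^{N-1}, 10^{N-1}]$. Let $W$ be the set of sequences in which, for all $N \geq 1$, every subword of length $2 \cdot 10^{N+1}$ contains $p_N$. By the claim $y \in W$, and $W$ is effective because $y$ is computable. Every point of $W$ has $y$ in its orbit closure. So the orbit closure $Y$ of $y$ is the only minimal subshift of $W$.

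It remains to show that $e \in E$ if and only if $y_i = 1$ and $y_{i + 10^e} = 2$ for some $i$. If $e \in E_n$, take $i = 5 \cdot 10^n$. Conversely, given such an $i$, write $i + 10^e = j + 10^f$ with $j$ of level $n$ and $f \in E_n$. Then $i = j + 10^f - 10^e$ has digit $9$ if $e < f$, and digit $1$ if $e > f$. Its digit is $5$, so $e = f \in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
Let $\widetilde W$ and $\widetilde Y$ be the pullbacks to $\Z^d$ of the subshifts in Lemma~\ref{lem:Unique}. By Lemma~\ref{lem:Plane} there is a factor map $\pi$ from an SFT $X$ onto $\widetilde W$. It maps each minimal subshift of $X$ onto a minimal subshift of $\widetilde W$, which must be $\widetilde Y$. So $\widetilde Y$ is projectively isolated among minimal subshifts. If $\widetilde Y$ were sofic, then being minimal it would be projectively isolated, and its language would be decidable by Lemma~\ref{lem:Decidable}.
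\end{proof}

\section{Minimal sofic shifts with no isolated cover}

\begin{theorem}
\label{thm:General}
Let $\Lambda$ be a finitely generated, recursively presented group, and let $G = (\Lambda * M) \times M \times M$. Then:
\begin{enumerate}
\item the minimal sofic $G$-shifts are exactly the pullbacks of the minimal effective $\Lambda$-subshifts, under the natural retraction $\rho : G \to \Lambda$;
\item every strongly projectively isolated $G$-subshift is the pullback of a finite $\Lambda$-subshift.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernel of $\rho$ is the normal closure of the three copies of $M$. By Lemma~\ref{lem:Trivial}, it acts trivially on every projectively isolated $G$-subshift.

In particular, a minimal sofic $G$-shift is the pullback of a minimal $\Lambda$-subshift. The latter has decidable language by Lemma~\ref{lem:Decidable}, so it is effective. Conversely, let $Y$ be a minimal effective $\Lambda$-subshift. Its pullback to $\Lambda * M$ is effective: we forbid the codings that define $Y$, together with all codings $((1,a),(u,b))$ where $a \neq b$ and the word $u$ has trivial image in $\Lambda$. Since $M$ is infinite and finitely generated, Lemma~\ref{lem:Barbieri} shows that the pullback to $G$ is sofic. This proves the first item.

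For the second, let $X$ be an isolated $G$-subshift. It is an SFT on which all three copies of $M$ act trivially. By Lemma~\ref{lem:Glue} with $C = M \times M$, it is finite. Every factor of $X$ is then finite, and $\ker \rho$ acts trivially on it.
\end{proof}

The following corollary gives Theorem~\ref{thm:Main}.

\begin{corollary}
On the finitely presented group $(F_2 * M) \times M \times M$, every isolated subshift is finite, and some infinite minimal sofic shift has a neighborhood containing no strongly projectively isolated subshift.
\end{corollary}

\begin{proof}
Isolated subshifts are finite by Theorem~\ref{thm:General}. Let $S$ consist of two free generators of $F_2$ and their inverses. Let $B \subset S^{F_2}$ be the SFT in which, for all $g \in F_2$ and $s \in S$, exactly one of $x_g = s$ and $x_{gs} = s^{-1}$ holds. A point of $B$ directs all edges of the Cayley tree toward one end. So $B$ is the boundary action of $F_2$, which is infinite and minimal. Its pullback $Y$ is a minimal sofic shift by Theorem~\ref{thm:General}.

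Put $F = S \cup \{1\}$, and suppose that $Z$ is strongly projectively isolated with $L_F(Z) = L_F(Y)$. Then $Z$ is the pullback of a finite $F_2$-subshift. This finite subshift is contained in $B$, because $F$ is a window for $B$. That is impossible, as $B$ is infinite and minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NonFG}]
We use the group $G_\infty$ of Section~\ref{sec:V}, which has an infinite minimal sofic shift by Lemma~\ref{lem:Twist}. Let $X$ be a $G_\infty$-subshift isolated by $F$. Choose $n$ with $F \subset G_n$, and put $X_n = \{x|G_n : x \in X\}$.

If a $G_n$-subshift $X'$ has $L_F(X') = L_F(X)$, then its free extension has the same $F$-patterns as $X$. It therefore equals $X$, and restricting to $G_n$ gives $X' = X_n$. Thus $X_n$ is isolated, and $X = X_n^\uparrow$.

By Lemma~\ref{lem:Trivial}, the three copies of $M$ act trivially on the SFT $X_n$. Since $G_0$ has finite index in $G_n$, the map $x \mapsto ((x_{gd})_{d \in D_n})_{g \in G_0}$ identifies $X_n$, as a $G_0$-system, with an SFT on
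\[ G_0 = ((V * V) * M) \times M \times M. \]
By Lemma~\ref{lem:Glue}, $X_n$ is finite. The two copies of $V$ are infinite simple groups, so they too act trivially on it. Hence all of $G_0$ acts trivially on $X_n$.

Let $r : G_\infty \to D \to D_n$ be the natural retraction. We have shown that $x_g = x_{r(g)}$ for all $x \in X_n$ and $g \in G_n$. So $\{x \circ r : x \in X_n\}$ is a finite $G_\infty$-subshift with the same $F$-patterns as $X$, and it must equal $X$. But $X = X_n^\uparrow$ is in bijection with an infinite power of $X_n$. This is finite only if $X_n$, and therefore $X$, is a single point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AuSa13}
N.~Aubrun and M.~Sablik.
Simulation of effective subshifts by two-dimensional subshifts of finite type.
\emph{Acta Appl. Math.} 126 (2013), 35--63.

\bibitem{Ba19}
S.~Barbieri.
A geometric simulation theorem on direct products of finitely generated groups.
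\emph{Discrete Analysis} 2019, Paper No.~9.

\bibitem{CaFlPa96}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry.
Introductory notes on Richard Thompson's groups.
\emph{Enseign. Math.} 42 (1996), 215--256.

\bibitem{Ca26}
N.~Carrasco-Vargas.
The strong topological Rokhlin property and Medvedev degrees of SFTs.
arXiv:2601.03501, 2026.

\bibitem{Co17}
D.~B. Cohen.
The large scale geometry of strongly aperiodic subshifts of finite type.
\emph{Adv. Math.} 308 (2017), 599--626.

\bibitem{Do24}
M.~Doucha.
Strong topological Rokhlin property, shadowing, and symbolic dynamics of countable groups.
arXiv:2211.08145.

\bibitem{DoMeTs25}
M.~Doucha, J.~Melleray and T.~Tsankov.
Dense and comeager conjugacy classes in zero-dimensional dynamics.
arXiv:2507.05474, 2025.

\bibitem{DuRo21}
B.~Durand and A.~Romashchenko.
The expressiveness of quasiperiodic and minimal shifts of finite type.
\emph{Ergodic Theory Dynam. Systems} 41 (2021), 1086--1138.

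\bibitem{DuRoSh12}
B.~Durand, A.~Romashchenko and A.~Shen.
Fixed-point tile sets and their applications.
\emph{J. Comput. System Sci.} 78 (2012), 731--764.

\bibitem{Hi61}
G.~Higman.
Subgroups of finitely presented groups.
\emph{Proc. Roy. Soc. London Ser. A} 262 (1961), 455--475.

\bibitem{Ho09}
M.~Hochman.
On the dynamics and recursive properties of multidimensional symbolic systems.
\emph{Invent. Math.} 176 (2009), 131--167.

\bibitem{Ho12}
M.~Hochman.
Rohlin properties for $\Z^d$ actions on the Cantor set.
\emph{Trans. Amer. Math. Soc.} 364 (2012), 1127--1143.

\bibitem{JeVa19}
E.~Jeandel and P.~Vanier.
A characterization of subshifts with computable language.
In \emph{STACS 2019}, LIPIcs 126, 2019.

\bibitem{KeRo07}
A.~S. Kechris and C.~Rosendal.
Turbulence, amalgamation, and generic automorphisms of homogeneous structures.
\emph{Proc. Lond. Math. Soc.} 94 (2007), 302--350.

\bibitem{Kw12}
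A.~Kwiatkowska.
The group of homeomorphisms of the Cantor set has ample generics.
\emph{Bull. Lond. Math. Soc.} 44 (2012), 1132--1146.

\bibitem{Mi81}
C.~F. Miller III.
The word problem in quotients of a group.
In \emph{Aspects of Effective Algebra (Clayton, 1979)}, Upside Down A Book Co., 1981, 246--250.

\bibitem{Mi92}
C.~F. Miller III.
Decision problems for groups: survey and reflections.
In \emph{Algorithms and Classification in Combinatorial Group Theory}, MSRI Publ. 23, Springer, 1992, 1--59.

\bibitem{PaSc23}
R.~Pavlov and S.~Schmieding.
On the structure of generic subshifts.
\emph{Nonlinearity} 36 (2023), 4904--4953.

\bibitem{Sa25}
V.~Salo.
Minimal sofic shift on a group that is not finitely-generated.
arXiv preprint, 2025.

\bibitem{To20}
I.~T\"orm\"a.
Countable sofic shifts with a periodic direction.
\emph{Theory Comput. Syst.} 64 (2020).

\end{thebibliography}

\end{document}
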